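\documentclass[11pt,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{problem*}{Problem}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\be}{\mathbf{e}}
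\newcommand{\Bad}{\mathbf{Bad}}
\newcommand{\Mad}{\mathbf{Mad}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\eps}{\varepsilon}
\newcommand{\fr}[1]{\langle #1\rangle}

\begin{document}

\title{$\Mad^\lambda$ is not hyperplane absolute winning in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Beresnevich, Nesharim and Yang proved that the vectors that are badly approximable for a given weight form a hyperplane absolute winning set. Littlewood's problem concerns all weights at once. Over the field of Laurent series with coefficients in a finite field, we determine exactly what this costs in the game. The set of vectors that are multiplicatively badly approximable up to a loss $f$ is hyperplane absolute winning if and only if $f$ outgrows every power of the logarithm of the denominator. In particular, the sets $\Mad^\lambda$ never have this property, although they have full measure for large $\lambda$. The main step shows that Littlewood's conjecture holds with the rate $(\log|Q|)^{\lambda}$, for every $\lambda<1$, outside a set of less than full Hausdorff dimension. Its proof combines a bilinear equidistribution estimate on the space of lattices with the chain rule for entropy.
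\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Minkowski's theorem provides rational approximations to every point of $\R^d$, and it allows the total error to be shared among the coordinates in any way. A way of sharing it is a \emph{weight}, that is, a vector $\bw=(w_1,\dots,w_d)$ of nonnegative numbers with sum $1$. Write $\fr{\,\cdot\,}$ for the distance to the nearest integer. The points for which Minkowski's bound cannot be improved by more than a constant factor form the set
\[
\Bad(\bw)=\Big\{\bx\in\R^d:\ \inf_{Q\in\N}\ \max_{1\le i\le d}\,Q^{w_i}\fr{Qx_i}>0\Big\}.
\]
Much of the interest in these sets is due to the following problem.

\begin{conj}[Littlewood]
If $d\ge2$, then every $\bx\in\R^d$ satisfies
\[
\inf_{Q\in\N}Q\fr{Qx_1}\cdots\fr{Qx_d}=0.
\]
\end{conj}

A maximum is at least a geometric mean, so a counterexample would lie in every $\Bad(\bw)$, with a constant independent of $\bw$. This leads one to ask how many weights a single point can serve. Badziahin, Pollington and Velani \cite{BPV} proved Schmidt's conjecture that in the plane any two weights are possible. An \cite{An} showed that $\Bad(\bw)\subseteq\R^2$ is winning for Schmidt's game \cite{Schmidt}. Beresnevich, Nesharim and Yang \cite{BNY} then proved in all dimensions that $\Bad(\bw)$ is \emph{hyperplane absolute winning} (HAW), a stronger property introduced in \cite{BFKRW}. Their theorem has recently been extended to matrices by Wu \cite{Wu} and to analytic manifolds by Datta and Shao \cite{DS}. Thus the game can handle any countable set of weights.

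To handle all weights at once, one allows a loss. Following Badziahin and Velani \cite{BV}, let $\Mad^\lambda$ consist of the $\bx$ for which
\[
(1+\log Q)^\lambda\, Q\fr{Qx_1}\cdots\fr{Qx_d}
\]
is bounded away from zero. By Gallagher's theorem \cite{Gallagher} this set has full measure if $\lambda>d$ and is null otherwise. It has full dimension for $\lambda>d-1$. This is due to Badziahin \cite{Badziahin} when $d=2$ and to Fregoli and Kleinbock \cite{FK} in general; see also \cite{BM}. At the other end, Einsiedler, Katok and Lindenstrauss \cite{EKL} proved that $\Mad^0$ has dimension zero. For $d=2$ it is conjectured in \cite{BV} that $\Mad^\lambda$ is empty when $\lambda<1$. The constructions of points in $\Mad^\lambda$ do not provide winning strategies, and so the following question arises.

\begin{problem*}
For which losses is the set of multiplicatively badly approximable vectors HAW? Is a power of the logarithm enough?
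\end{problem*}

We solve this problem completely for Laurent series over a finite field. Littlewood's conjecture is open in this setting too, while its $t$-adic variant is false in odd characteristic \cite{ANL,LS}. From now on
\[
\cZ=\F_q[t],\qquad \K=\F_q((t^{-1})),\qquad |x|=q^{\deg x},
\]
and $\fr{x}$ is the distance from $x\in\K$ to $\cZ$. For a nondecreasing function $f:\Z_{\ge0}\to[1,\infty)$ put
\[
\Mad(f)=\Big\{\bx\in\K^d:\ \inf_{Q\in\cZ\setminus\{0\}} f(\deg Q)\,|Q|\,\fr{Qx_1}\cdots\fr{Qx_d}>0\Big\}.
\]
Since $\deg Q=\log_q|Q|$, we write $\Mad^\lambda$ for $\Mad(f)$ with $f(n)=(n+1)^\lambda$. By the Borel--Cantelli lemma, it again has full measure for $\lambda>d$. The games in the main theorem are defined in Section~\ref{sec:games}.

\begin{thm}\label{thm:main}
Let $q$ be any prime power and let $d\ge2$. The following are equivalent:
\begin{enumerate}
\item[(i)] $\Mad(f)$ is HAW;
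\item[(ii)] $\Mad(f)$ is $\frac1q$-winning for Schmidt's game;
\item[(iii)] $\log f(n)/\log n\to\infty$ as $n\to\infty$.
\end{enumerate}
In particular, there is no $\lambda$ for which $\Mad^\lambda$ is HAW.
\end{thm}

The threshold for the game therefore lies beyond the threshold for full measure. For a single weight the order is the opposite, since $\Bad(\bw)$ is null. One consequence is that there are regular fractals on which Littlewood's conjecture holds at \emph{every} point, with any prescribed power of the logarithm to spare.

\begin{cor}\label{cor:fractal}
For every $d\ge2$ and $\lambda\ge0$ there is a compactly supported, Ahlfors regular, absolutely decaying measure on $\K^d$ such that every point $\bx$ of its support satisfies
\[
\liminf_{|Q|\to\infty}\ (\log|Q|)^\lambda\,|Q|\,\fr{Qx_1}\cdots\fr{Qx_d}=0 .
\]
\end{cor}

The implications (iii)$\Rightarrow$(i)$\Rightarrow$(ii) follow by known methods. The substance of Theorem~\ref{thm:main} is the necessity of (iii). We derive it from the next result, which covers the whole range $\lambda<1$ of the conjecture of Badziahin and Velani.

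\begin{thm}\label{thm:dim}
Let $d\ge2$. If $\liminf_{n\to\infty}\log f(n)/\log n<1$, then the Hausdorff dimension of $\Mad(f)$ is at most $d-10^{-9}$.
\end{thm}

The measure rigidity theorems of \cite{EKL}, and their counterparts in positive characteristic \cite{ELM}, bear only on bounded $f$, and we do not use them. Instead we fix $x_1$ and draw $x_2$ at random from a large set of exceptions. Each lattice in the associated two-parameter diagonal orbit depends, up to isometry, only on a window in a suitable expansion of $x_2$. Among the windows inside the first $n$ digits there is one whose left and right continuations have mutual information $O((\log n)^2/n)$. On the other hand, independent continuations of large entropy make the lattice equidistribute, and so send it far into the cusp. The search for independence is related to the product structure in the high entropy method of Einsiedler and Katok \cite{EK}, and to Tao's entropy decrement argument \cite{Tao}. To pass from $\lambda<1$ to all $\lambda$, we let Bob confine the game to the closed subfield $\F_q((t^{-M}))$, which divides $\lambda$ by $M$.

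These results do not decide Littlewood's conjecture. The problem above also remains open over $\R$, which has no proper closed subfield; see Remark~\ref{rem:real}.

\subsection*{Organisation of this paper}
Section~\ref{sec:games} sets up the games and relates them to fractals and to subfields. Section~\ref{sec:dynamics} contains the dynamical estimates, and deduces Theorem~\ref{thm:main} and Corollary~\ref{cor:fractal} from Theorem~\ref{thm:dim}. Section~\ref{sec:proof} proves Theorem~\ref{thm:dim}.

\subsection*{Notation and conventions}
The norm $\|\cdot\|$ of a vector, multivector or matrix over $\K$ is the largest absolute value of its coordinates. Balls are closed and have radii in $q^{\Z}$, so any two are nested or disjoint. We put $\fm=\{x\in\K:|x|<1\}$, and integrals over $\fm$ are taken against its Haar probability measure. Entropy $H$ and mutual information $I$ are computed in base $q$. Unless stated otherwise, the constants in $\ll$ and $O(\cdot)$ depend only on $q$.

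\section{Schmidt games, fractals and subfields}\label{sec:games}

A ball of radius $r$ in $\K^d$ splits into $q^d$ balls of radius $r/q$. An affine hyperplane is the graph of a $1$-Lipschitz function of $d-1$ of the coordinates, so it meets at most $q^{d-1}$ of these balls.

\begin{defn}
Let $\alpha,\beta\in\{q^{-1},q^{-2},\dots\}$. In \emph{Schmidt's $(\alpha,\beta)$-game} Bob first picks a ball $B_0\subseteq\K^d$. Given $B_n$, of radius $r_n$, Alice picks a ball $A_n\subseteq B_n$ of radius $\alpha r_n$. Bob then picks a ball $B_{n+1}\subseteq A_n$ of radius $\alpha\beta r_n$. A set $S$ is \emph{$\alpha$-winning} if, for every $\beta$, Alice can force the point $\bigcap_nB_n$ to lie in $S$.
\end{defn}

We use the hyperplane game with prescribed radii, as is done in \cite[\S2]{BNY}.

\begin{defn}
In the \emph{hyperplane absolute game} Bob first picks $\beta\in\{q^{-1},q^{-2},\dots\}$ and a ball $B_0$. Given $B_n$, of radius $r_n$, Alice names an affine hyperplane. Bob then picks a ball $B_{n+1}\subseteq B_n$ of radius $\beta r_n$ that misses the hyperplane, and hence its closed $\beta r_n$-neighbourhood. A set $S$ is \emph{HAW} if Alice can force $\bigcap_nB_n$ to lie in $S$.
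\end{defn}

\begin{lem}\label{lem:HAWwin}
Every HAW set is $\frac1q$-winning.
\end{lem}

\begin{proof}
In the $(\frac1q,\beta)$-game Alice consults her strategy for the hyperplane game with parameter $\beta/q$, and picks a ball $A_n$ that misses the recommended hyperplane. Every reply of Bob is then legal in the hyperplane game.
\end{proof}

\subsection{Diffuse trees}
A \emph{$\beta$-tree} is a family of balls, called nodes, generated from a root $B_0$ as follows. Each node of radius $r$ is given a nonempty set of children, which are balls of radius $\beta r$ inside it. The tree is \emph{diffuse} if no hyperplane meets all the children of a node. Its \emph{natural measure} $\mu$ gives mass $1$ to $B_0$ and divides the mass of each node equally among its children.

The next statement is the ultrametric form of a criterion from \cite[\S2]{BNY}. The use of determinacy for such games goes back to \cite{FLS}.

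\begin{prop}\label{prop:criterion}
A Borel set $S\subseteq\K^d$ that meets the support of the natural measure of every diffuse tree is HAW.
\end{prop}

\begin{proof}
Identify two moves of Alice if they leave Bob the same options. The game then has countably many positions and a Borel payoff, so it is determined by Martin's theorem \cite{Martin}. Suppose that $S$ is not HAW, and fix a winning strategy for Bob.

We build a tree in which each node is labelled by a finite play that follows this strategy and ends at that node. The root is Bob's first ball. The children of a node are Bob's replies to all the possible next moves of Alice, and each child is labelled using one move that produces it. This tree is diffuse. Every point in the support of its natural measure is the outcome of a play won by Bob, and so lies outside $S$.
\end{proof}

For an affine map $\psi:\K^d\to\K^e$ with linear part $D\psi$, let $\|\psi\|_B=\sup_{\bx\in B}\|\psi(\bx)\|$. If $B$ is a ball of radius $r$, then
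\begin{equation}\label{eq:sup}
\|\psi\|_B=\max\{\|\psi(\bx)\|,\ r\|D\psi\|\}\qquad\text{for every }\bx\in B .
\end{equation}
In particular,
\begin{equation}\label{eq:subball}
\|\psi\|_{B'}\ge\theta\|\psi\|_B\qquad\text{if $B'\subseteq B$ has radius $\theta r$.}
\end{equation}

\begin{lem}\label{lem:decay}
Let $\mu$ be the natural measure of a diffuse $\beta$-tree, and define $\gamma>0$ by $\beta^\gamma=1-\beta^d$. For every ball $B\subseteq B_0$, every affine map $\psi$ and every $\eps>0$,
\[
\mu\big(\{\bx\in B:\|\psi(\bx)\|<\eps\|\psi\|_B\}\big)\le\beta^{-2\gamma}\eps^\gamma\mu(B).
\]
In particular, $\mu$ is absolutely decaying: within a ball of radius $r$, the $\eps r$-neighbourhood of a hyperplane has relative measure $O_\mu(\eps^\gamma)$.
\end{lem}

\begin{proof}
Passing to one coordinate, we may assume that $\psi$ is a nonzero scalar function. First let $B$ be a node, of radius $r$, and let $j\ge1$. If $\bx\in B$ and $|\psi(\bx)|\le\beta^j\|\psi\|_B$, then $\|\psi\|_B=r\|D\psi\|$ by \eqref{eq:sup}. Hence $\bx$ is within $\beta^jr$ of the hyperplane $\{\psi=0\}$.

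Each node has at most $\beta^{-d}$ children, and one of them misses this hyperplane. So the $j$th generation descendants of $B$ that meet it have total mass at most $\beta^{j\gamma}\mu(B)$. This proves the bound for nodes, with the constant $\beta^{-\gamma}$.

Up to a null set, a general ball of radius $r$ is a disjoint union of nodes of radius at least $\beta r$. Apply the bound to each of them with $\eps/\beta$ in place of $\eps$, using \eqref{eq:subball}.
\end{proof}

\subsection{Playing inside a subfield}
Substituting a polynomial for $t$ was used by Robertson \cite{Robertson} to transport counterexamples to the $t$-adic Littlewood conjecture. Here the substitution is a tool for Bob.

\begin{prop}\label{prop:amplify}
Let $M\ge2$ be an integer and put $f_M(n)=f(Mn)^{1/M}$. If $\Mad(f)$ is $\frac1q$-winning, then $\Mad(f_M)$ has Hausdorff dimension $d$.
\end{prop}

\begin{proof}
Let $\sigma:\K\to\K$ be the substitution $t\mapsto t^M$. It is a ring homomorphism that maps $\cZ$ into itself, with $|\sigma x|=|x|^M$ and $\fr{\sigma x}=\fr{x}^M$. Testing $\sigma\bx$ against the denominators $\sigma Q$ gives
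\begin{equation}\label{eq:descend}
\sigma\bx\in\Mad(f)\ \Longrightarrow\ \bx\in\Mad(f_M).
\end{equation}

Call the coefficient of $t^{-i}$ in a point of $\K^d$ its $i$th digit; it lies in $\F_q^d$. Fix $b\ge2$ and a winning strategy of Alice for $\beta=q^{-(Mb-1)}$. Let Bob start with the ball of radius $q^{-Mb}$ about $0$. The players then choose the digits with $i\ge Mb$ in order. Alice chooses those with $Mb\mid i$, and Bob chooses the rest.

Let Bob take the $i$th digit to be $0$ when $M\nmid i$, and let him choose his other digits independently and uniformly at random. The outcome has the form $\sigma\bx$, and $\bx\in\Mad(f_M)$ by \eqref{eq:descend}. The digits of $\bx$ in the places $i>b$ with $b\nmid i$ are independent and uniform. So the law of $\bx$ gives mass $O_{b,d}(r^{d(1-1/b)})$ to every ball of radius $r$. By the mass distribution principle, $\Mad(f_M)$ has dimension at least $d(1-1/b)$. Now let $b\to\infty$.
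\end{proof}

\section{Quantitative nondivergence and mixing}\label{sec:dynamics}

For a lattice $\Lambda$, let $\delta(\Lambda)$ be the least norm of a nonzero vector of $\Lambda$.

\subsection{Nondivergence on a diffuse tree}
For $\bx\in\K^d$ and $\bs\in\Z_{\ge0}^d$ define operators on $\K^{d+1}$ by
\[
u_\bx(v_0,\dots,v_d)=(v_0,\ v_1+v_0x_1,\dots,v_d+v_0x_d),\qquad
g_\bs=\diag\big(t^{-s_1-\dots-s_d},t^{s_1},\dots,t^{s_d}\big).
\]
The next estimate is that of Kleinbock and Margulis \cite{KM98}. It was extended to fractal measures in \cite{KLW} and to positive characteristic in \cite{Ghosh}. On a tree their argument is short, and we include it.

\begin{prop}\label{prop:qnd}
Let $\mu$ and $\gamma$ be as in Lemma~\ref{lem:decay}. There is a constant $C$, depending on the tree, such that for all $\bs\in\Z_{\ge0}^d$ and $\eps>0$,
\[
\mu\big(\{\bx:\delta(g_\bs u_\bx\cZ^{d+1})<\eps\}\big)\le C\eps^\gamma .
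\]
\end{prop}

\begin{proof}
Let $\rho$ be the smaller of $1$ and the radius of $B_0$. For a nonzero primitive submodule $W\subseteq\cZ^{d+1}$, let $w$ be the exterior product of a basis of $W$, and put $\psi_W(\bx)=g_\bs u_\bx w$. Write $w=\be_0\wedge w'+w''$, where $w'$ and $w''$ do not involve $\be_0$. Then
\[
u_\bx w=\be_0\wedge w'+\Big(w''+\sum_{i=1}^dx_i\,\be_i\wedge w'\Big).
\]
So $\psi_W$ is affine. If $W$ has rank at most $d$, the term in brackets is a nonzero affine map with coefficients in $\cZ$, and $g_\bs$ does not contract it. If $W$ has rank $d+1$, then $\|\psi_W\|\equiv1$. In both cases $\|\psi_W\|_{B_0}\ge\rho$.

Let $0<\eps\le1$. We prove the following claim by induction on $k$.

\emph{Let $\cP$ be a set of such modules in which every chain has at most $k$ members. Let $B\subseteq B_0$ be a ball with $\|\psi_W\|_B\ge\rho$ for all $W\in\cP$. Then for all $\bx\in B$ outside a set of measure at most $k\beta^{-2\gamma}\eps^\gamma\mu(B)$ there is a chain $\Sigma\subseteq\cP$ such that}
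\begin{enumerate}
\item[(a)] \emph{$\eps\rho\le\|\psi_W(\bx)\|\le\rho$ for all $W\in\Sigma$;}
\item[(b)] \emph{$\|\psi_W(\bx)\|\ge\rho$ for all $W\in\cP\setminus\Sigma$ comparable with every member of $\Sigma$.}
\end{enumerate}

The case $k=0$ is trivial. For the inductive step, call a ball $B'\subseteq B$ low if $\|\psi_W\|_{B'}\le\rho$ for some $W\in\cP$. If $\bx$ lies in no low ball, then $\Sigma=\varnothing$ works, by \eqref{eq:sup}. The maximal low balls are disjoint; let $B'$ be one of them. Then $\|\psi_W\|_{B'}\ge\rho$ for all $W\in\cP$. Indeed, either $B'=B$, or all these norms are at least $q\rho$ on the next larger ball and \eqref{eq:subball} applies.

Choose $W_0\in\cP$ with $\|\psi_{W_0}\|_{B'}=\rho$. Discard the points of $B'$ at which $\|\psi_{W_0}\|<\eps\rho$, whose measure is bounded by Lemma~\ref{lem:decay}. Apply the inductive hypothesis on $B'$ to the members of $\cP\setminus\{W_0\}$ that are comparable with $W_0$, and add $W_0$ to the resulting chain. This proves the claim.

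Now apply the claim to all nonzero primitive submodules, with $B=B_0$ and $k=d+1$. Suppose that $\bx$ has a chain $\Sigma$ as above, and let $0\ne\bv\in\cZ^{d+1}$. Let $W^-$ be the largest member of $\Sigma\cup\{0\}$ that does not contain $\bv$, and let $W^+$ be the primitive module spanned by $W^-$ and $\bv$. Then $W^+$ is comparable with every member of $\Sigma$. With the convention $\psi_0\equiv1$, we get
\[
\eps\rho\le\|\psi_{W^+}(\bx)\|\le\|\psi_{W^-}(\bx)\|\,\|g_\bs u_\bx\bv\|\le\|g_\bs u_\bx\bv\| .
\]
The proposition follows with $C=(d+1)(\beta^2\rho)^{-\gamma}$.
\end{proof}

\begin{prop}\label{prop:ae}
Let $\mu$ and $\gamma$ be as in Lemma~\ref{lem:decay}, and let $\lambda=(d+1)^2(d+2)/\gamma$. Then $\mu(\Mad^\lambda)=1$.
\end{prop}

\begin{proof}
For $n\ge1$ put $m=\lceil\frac{d+2}{\gamma}\log_q(n+1)\rceil$. Suppose that some $Q$ of degree $n$ satisfies
\begin{equation}\label{eq:small}
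|Q|\prod_i\fr{Qx_i}\le q^{-(d+1)^2m}.
\end{equation}
By linear algebra there is a nonzero polynomial $Q'$ of degree at most $dm$ such that $P=QQ'$ satisfies $\fr{Px_i}\le q^{-m}$ for all $i$. Then $|P|\prod_i\fr{Px_i}\le q^{-(d+1)m}$. We can therefore choose integers $s_i\ge0$ with
\[
q^{s_i}\fr{Px_i}\le q^{-m}\qquad\text{and}\qquad s_1+\dots+s_d=\deg P+m\le n+(d+1)m .
\]
For this $\bs$ we have $\delta(g_\bs u_\bx\cZ^{d+1})\le q^{-m}$. Summing Proposition~\ref{prop:qnd} over the possible $\bs$, we find that \eqref{eq:small} has a solution of degree $n$ with probability $O_\mu(n^dq^{-\gamma m})=O_\mu(n^{-2})$.

Hence, for $\mu$-almost every $\bx$, only finitely many $Q$ satisfy \eqref{eq:small}. For such $\bx$ the left-hand side of \eqref{eq:small} is nonzero for every $Q\ne0$, since otherwise it would vanish for all multiples of $Q$. Thus $\bx\in\Mad^\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, assuming Theorem~\ref{thm:dim}]
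If (iii) holds, then the Borel set $\Mad(f)$ contains every $\Mad^\lambda$. So it is HAW by Propositions~\ref{prop:criterion} and~\ref{prop:ae}. Lemma~\ref{lem:HAWwin} shows that (i) implies (ii).

Suppose that (iii) fails, and choose an integer $M\ge2$ larger than $\liminf\log f(n)/\log n$. Since $f$ is nondecreasing, $f_M(\lfloor n/M\rfloor)\le f(n)^{1/M}$. Hence $\liminf\log f_M(n)/\log n<1$, and $\Mad(f_M)$ has dimension less than $d$ by Theorem~\ref{thm:dim}. By Proposition~\ref{prop:amplify}, (ii) fails.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:fractal}]
By Theorem~\ref{thm:main} and Martin's theorem, there is a $\beta$ for which Bob can keep the outcome of the $(\frac1q,\beta)$-game out of $\Mad^\lambda$. His replies to all the moves of Alice form a $(\beta/q)$-tree. Each node of radius $r$ has exactly one child in each of its $q^d$ sub-balls of radius $r/q$, so the tree is diffuse. Its natural measure is absolutely decaying by Lemma~\ref{lem:decay}. It is Ahlfors regular because all nodes of generation $n$ have mass $q^{-dn}$. Its support misses $\Mad^\lambda$, which is the assertion.
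\end{proof}

\subsection{Mixing in dimension three}
From now on $G=\SL_3(\K)$ and $\Gamma=\SL_3(\cZ)$. We identify $g\Gamma\in G/\Gamma$ with the lattice $g\cZ^3$, and write $\vol$ for the invariant probability measure on $G/\Gamma$. Put
\[
\cK_r=\{g\in G:\|g-1\|\le q^{-r}\}\quad(r\ge0),\qquad\cK=\cK_0 .
\]
Each $\cK_r$ is normal in $\cK$, of index at most $q^{9r}$. For $X=(X_1,X_2)\in\K^2$ and $N\ge0$ let
\[
U(X)=\begin{pmatrix}1&0&0\\0&1&0\\X_1&X_2&1\end{pmatrix},\qquad a_N=\diag(t^{-N},t^{-N},t^{2N}).
\]
Then
\begin{equation}\label{eq:conj}
a_NU(X)a_N^{-1}=U(t^{3N}X).
\end{equation}

By Mahler's reduction theory \cite{Mahler}, every orbit $\cK\Lambda$ contains a lattice $\diag(t^{n_1},t^{n_2},t^{n_3})\cZ^3$. The stabiliser of this lattice in $\cK$ is conjugate to the group of $(\gamma_{ab})\in\Gamma$ with $\deg\gamma_{ab}\le n_b-n_a$. The volume of the orbit is inversely proportional to the order of the stabiliser.

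We need two consequences. If $r\ge1$ and $\delta(\Lambda)\ge q^{-r}$, then $n_b-n_a\le3r$ for all $a,b$. The stabiliser then has at most $q^{36r}$ elements, so
\begin{equation}\label{eq:volorbit}
\vol(\cK_r\Lambda)\gg q^{-45r}.
\end{equation}
If $(n_1,n_2,n_3)=(-2h,h,h)$ with $h\ge1$, the stabiliser has at most $q^{6h+7}$ elements, so
\begin{equation}\label{eq:cusp}
\vol(\cC_h)\gg q^{-6h},\qquad\text{where }\ \cC_h=\{\Lambda:\delta(\Lambda)\le q^{-2h}\}.
\end{equation}

The next lemma is a standard bound for matrix coefficients. We give Howe's argument (see \cite{HT}), which works in every characteristic. All functions below are real valued.

\begin{lem}\label{lem:mixing}
If $\phi,\psi\in L^2(G/\Gamma)$ are $\cK_r$-invariant and $g\in G$, then
\[
\Big|\int\phi(gz)\psi(z)\,dz-\int\phi\int\psi\Big|\ll q^{r}\|g\|^{-1/4}\|\phi\|_2\|\psi\|_2 .
\]
\end{lem}

\begin{proof}
We may assume that $\phi$ and $\psi$ have mean zero. By the Cartan decomposition and the normality of $\cK_r$, we may also assume that $g=\diag(t^{n_1},t^{n_2},t^{n_3})$, where $n_1$ is the largest exponent and $n_2$ the smallest. Then $n=n_1-n_2\ge\log_q\|g\|$.

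Let $\pi$ be the representation of $G$ on functions of mean zero. Its restriction to $U(\K^2)$ is described by a projection-valued measure on the dual group $\K^2$. This measure has no atom at $0$, because a vector fixed by an elementary subgroup is fixed by $G$ \cite[\S1.4]{BHV}. Let $\Pi$ be its image on the projective line. The block diagonal matrices normalise $U(\K^2)$ and act on this line, and $\Pi$ is equivariant for that action.

In a suitable affine coordinate $\theta$, the element $g$ acts by $\theta\mapsto t^n\theta$. For each $c$ with $|c|\le q^{-r}$, the group $\cK_r$ contains elements that act by $\theta\mapsto\theta+c$ and by $\theta^{-1}\mapsto\theta^{-1}+c$. Put $j=\lfloor n/2\rfloor$, $A_0=\{|\theta|\le q^{-j}\}$ and $A_\infty=\{|\theta|\ge q^{j}\}$. If $j\ge r$, each of these discs has $q^{j-r}$ disjoint images under such elements. Hence
\[
\|\Pi(A_0)\psi\|_2^2\le q^{r-j}\|\psi\|_2^2,\qquad\|\Pi(A_\infty)\phi\|_2^2\le q^{r-j}\|\phi\|_2^2 ,
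\]
and these bounds are trivial if $j<r$. Since $g$ maps the complement of $A_0$ into $A_\infty$,
\[
|(\phi,\pi(g)\psi)|\le\|\phi\|_2\|\Pi(A_0)\psi\|_2+\|\Pi(A_\infty)\phi\|_2\|\psi\|_2\le2q^{(r-j)/2}\|\phi\|_2\|\psi\|_2 .\qedhere
\]
\end{proof}

Margulis's thickening argument (see \cite{KM96}) turns this into an equidistribution statement.

\begin{lem}\label{lem:equi}
Let $r\ge1$, let $\Psi:G/\Gamma\to[-1,1]$ be $\cK_r$-invariant, and let $\delta(\Lambda)\ge q^{-r}$. Then
\[
\int_{\fm^2}\Psi(a_NU(X)\Lambda)\,dX=\int\Psi+O\big(q^{24r-N/2}\big).
\]
\end{lem}

\begin{proof}
Split $\fm^2$ into balls of radius $q^{-r}$. Since $U(\fm^2)\subseteq\cK$ preserves $\delta$, it suffices to estimate the average over $\|X\|\le q^{-r}$.

Write $k\in\cK_r$ as $k=pU(X)$ with $X=(k_{31}/k_{33},k_{32}/k_{33})$. Then $p\in\cK_r$ and $p_{31}=p_{32}=0$, so $a_Npa_N^{-1}\in\cK_r$. If $k$ is Haar distributed in $\cK_r$, then $X$ is uniform in the ball $\|X\|\le q^{-r}$. The average in question is therefore the average of $z\mapsto\Psi(a_Nz)$ over the orbit $\cK_r\Lambda$.

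Apply Lemma~\ref{lem:mixing} to $\Psi$ and the indicator function of this orbit. It shows that the average differs from $\int\Psi$ by $O\big(q^{r-N/2}\vol(\cK_r\Lambda)^{-1/2}\big)$. Now use \eqref{eq:volorbit}.
\end{proof}

\section{Proof of Theorem~\ref{thm:dim}}\label{sec:proof}

The key lemma says that equidistribution persists when the two coordinates of $X$ are weighted separately by arbitrary bounded functions.

\begin{lem}\label{lem:key}
Let $s\ge1$ be an integer, let $N=1000s$, and let $\delta(\Lambda)\ge q^{-s}$. Let $\phi:G/\Gamma\to[-1,1]$ be $\cK$-invariant with mean zero. Then for all measurable $f_1,f_2:\fm\to[-1,1]$,
\[
J:=\int_{\fm^2}f_1(X_1)f_2(X_2)\,\phi(a_NU(X)\Lambda)\,dX=O\big(q^{-s/16}\big).
\]
\end{lem}

\begin{proof}
Put $\kappa(X)=\phi(a_NU(X)\Lambda)$ and
\[
\Omega=\{(b_1,b_2)\in\K^2:|b_1|\le q^{s},\ |b_2|\le q^{9s}\}.
\]
Partition $\fm^2$ into cosets of $t^{-3N}\Omega$. Each coset is a product of two balls. On it, two applications of the Cauchy--Schwarz inequality give the familiar box norm bound
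\[
\big|\mathbb{E}\,f_1(X_1)f_2(X_2)\kappa(X_1,X_2)\big|^4\le\mathbb{E}\,\kappa(X_1,X_2)\kappa(X_1',X_2)\kappa(X_1,X_2')\kappa(X_1',X_2'),
\]
where $X$ and $X'$ are independent and uniform in the coset. Average over the cosets, and use Jensen's inequality and \eqref{eq:conj}. This gives
\begin{equation}\label{eq:box}
J^4\le\mathbb{E}_{b\in\Omega}\int_{\fm^2}\Psi_b(a_NU(X)\Lambda)\,dX,
\end{equation}
where
\[
\Phi_b(z)=\phi(z)\,\phi(U(b_1,0)z),\qquad\Psi_b(z)=\Phi_b(z)\,\Phi_b(U(0,b_2)z).
\]

If $\|g\|,\|g^{-1}\|\le q^r$, then $g\cK_{2r}g^{-1}\subseteq\cK$. So $\Phi_b$ is $\cK_{2s}$-invariant and $\Psi_b$ is $\cK_{18s}$-invariant. By Lemma~\ref{lem:equi}, the integral in \eqref{eq:box} equals $\int\Psi_b+O(q^{432s-500s})$. By Lemma~\ref{lem:mixing},
\[
\int\Psi_b=\Big(\int\Phi_b\Big)^2+O\big(q^{2s}\max\{1,|b_2|\}^{-1/4}\big),\qquad
\Big|\int\Phi_b\Big|\ll\max\{1,|b_1|\}^{-1/4}.
\]
The average of $\max\{1,|b|\}^{-1/4}$ over $|b|\le q^r$ is $O(q^{-r/4})$. Therefore
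\[
J^4\ll q^{-68s}+q^{2s-9s/4}+q^{-s/4}\ll q^{-s/4}.\qedhere
\]
\end{proof}

Let $\T=\K/\cZ$. For $j\ge0$ let $F_j=\{y\in\T:\fr{y}<q^{-j}\}$, a subgroup of index $q^j$. Fix $0<\lambda<1$ and put $\eta=10^{-8}$. For $x\in\K$ and $n\ge1$ define
\[
E_n(x)=\big\{y\in\T:\ |Q|\fr{Qx}\fr{Qy}\ge n^{-\lambda}\text{ for all }Q\ne0\text{ with }\deg Q\le n\big\}.
\]

\begin{prop}\label{prop:count}
If $n$ is large enough in terms of $\lambda$ and $q$, then for every $x\in\K$ the set $E_n(x)$ meets at most $q^{(1-\eta)n}$ cosets of $F_n$.
\end{prop}

\begin{proof}
Suppose that $E=E_n(x)$ meets more cosets than this. Choose one point of $E$ in each of them, and let $\xi$ be uniformly distributed on the chosen points. Let $h$ be the least integer with $q^{6h}>n^\lambda$, and put
\[
s=128h,\qquad N=1000s,\qquad\ell=3N,\qquad k=\Big\lfloor\frac{n}{3\ell}\Big\rfloor .
\]
Then $\ell=384000h\ll\log n$. For large $n$ we have $n\le4k\ell$.

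\medskip\noindent\emph{Step 1. Windows.}
Call a pair of integers $(i,j)$ a \emph{window} if $i\ge0$ and $i+6h\le j\le n$. Let
\[
G_i=\{Yx:\ Y\in\cZ,\ \deg Y<i\}\subseteq\T .
\]
Since $E$ is nonempty, every $Y\ne0$ with $\deg Y<i$ satisfies
\[
\fr{Yx}\ge n^{-\lambda}|Y|^{-1}>q^{-6h-i}\ge q^{-j}.
\]
So for every window,
\begin{equation}\label{eq:direct}
\#G_i=q^i\qquad\text{and}\qquad G_i\cap F_j=\{0\}.
\end{equation}
In particular, the group $\T/(G_i+F_j)$ has $q^{j-i}$ elements. Let $\xi_{i,j}$ be the image of $\xi$ in this group, and define the deficit
\[
D(i,j)=j-i-H(\xi_{i,j})\ge0 .
\]
Lengthening a window by one place raises the entropy by at most $1$, so it does not decrease $D$. By the choice of $\xi$, we have $D(i,j)\le D(0,n)\le\eta n$ for every window.

\medskip\noindent\emph{Step 2. A window with nearly independent continuations.}
Consider the $k^2$ windows with
\[
i\in\{\ell,2\ell,\dots,k\ell\},\qquad j\in\{2k\ell,(2k+1)\ell,\dots,(3k-1)\ell\}.
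\]
For each of them put
\begin{align*}
L(i,j)&=\ell-H(\xi_{i-\ell,j}\mid\xi_{i,j})=D(i-\ell,j)-D(i,j),\\
R(i,j)&=\ell-H(\xi_{i,j+\ell}\mid\xi_{i,j})=D(i,j+\ell)-D(i,j),\\
I(i,j)&=I(\xi_{i-\ell,j};\,\xi_{i,j+\ell}\mid\xi_{i,j}).
\end{align*}
By \eqref{eq:direct}, $(G_{i-\ell}+F_j)\cap(G_i+F_{j+\ell})=G_{i-\ell}+F_{j+\ell}$. So the pair $(\xi_{i-\ell,j},\xi_{i,j+\ell})$ carries the same information as $\xi_{i-\ell,j+\ell}$, and
\[
I(i,j)=D(i-\ell,j+\ell)-D(i-\ell,j)-D(i,j+\ell)+D(i,j).
\]

The sum of $L$ over $i$ telescopes, as do the sum of $R$ over $j$ and the sum of $I$ over both indices. Each of these sums is at most $D(0,n)\le\eta n$. Hence, over the $k^2$ windows, the mean of $L+R$ is at most $2\eta n/k\le8\eta\ell$, and the mean of $I$ is at most $n/k^2\le16\ell^2/n$.

Each of $L$, $R$ and $I$ is itself an average of nonnegative quantities over the values of $\xi_{i,j}$. By Markov's inequality we can fix a window $(i,j)$ and a value of $\xi_{i,j}$ such that, after conditioning on this value,
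\begin{equation}\label{eq:chosen}
\big(\ell-H(\xi_{i-\ell,j})\big)+\big(\ell-H(\xi_{i,j+\ell})\big)\le24\eta\ell,\qquad
I(\xi_{i-\ell,j};\xi_{i,j+\ell})\le\frac{48\ell^2}{n}.
\end{equation}
This conditioning is in force for the rest of the proof.

Let $y_0\in E$ be one of the possible values of $\xi$. By \eqref{eq:direct} there is a unique representation
\[
\xi=y_0+z+Yx,\qquad z\in\K,\ |z|<q^{-j},\qquad Y\in\cZ,\ \deg Y<i .
\]
Put $X_1=t^jz$ and $X_2=t^{-i}Y$. Both lie in $\fm$. Knowing $X_1$ modulo $t^{-\ell}\fm$ is the same as knowing $\xi_{i,j+\ell}$, and knowing $X_2$ modulo $t^{-\ell}\fm$ is the same as knowing $\xi_{i-\ell,j}$.

\medskip\noindent\emph{Step 3. The joint law avoids the cusp.}
For $y\in\T$ and a window $(i',j')$ with $j'-i'=3b$, $b\in\N$, define the lattice
\[
\Lambda_{i',j'}(y)=\Big\{\big(t^{b-j'}Q,\ t^{b+i'}(Qx+P_1),\ t^{b}(Qy+P_2)\big):\ Q,P_1,P_2\in\cZ\Big\}\in G/\Gamma .
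\]
If $y\in E$, this lattice is not in $\cC_h$. Indeed, a nonzero vector with $Q=0$ has norm at least $1$. A vector with $Q\ne0$ and norm at most $q^{-2h}$ would have $\deg Q\le n$ and $|Q|\fr{Qx}\fr{Qy}\le q^{-6h}<n^{-\lambda}$.

Let $\Lambda=\Lambda_{i,j}(y_0)$, so that $\delta(\Lambda)>q^{-2h}\ge q^{-s}$. The identity
\[
(Qy_0+P_2)+zQ+Y(Qx+P_1)=Q(y_0+z+Yx)+(P_2+YP_1)
\]
shows that $U(X_1,X_2)\Lambda=\Lambda_{i,j}(\xi)$. Since $\ell=3N$, it follows that
\[
a_NU(X_1,X_2)\Lambda=\Lambda_{i-\ell,j+\ell}(\xi)\notin\cC_h .
\]
In other words, the random pair $(X_1,X_2)$ never lies in the set
\[
Z=\{X\in\fm^2:\ a_NU(X)\Lambda\in\cC_h\}.
\]
By \eqref{eq:conj} and the $\cK$-invariance of $\cC_h$, this set is a union of cosets of $(t^{-\ell}\fm)^2$.

\medskip\noindent\emph{Step 4. The product of the marginals does not.}
For $a=1,2$, regard the law of $X_a$ modulo $t^{-\ell}\fm$ as a probability density $\rho_a$ on $\fm$ that is constant on the cosets of $t^{-\ell}\fm$. The first bound in \eqref{eq:chosen} gives $\int\rho_a\log_q\rho_a\le24\eta\ell$.

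Put $A=48\eta\ell+2$. Let $\rho_a'$ equal $\rho_a$ where $\rho_a\le q^A$, and $0$ elsewhere. Since $u\log_qu\ge-1$ for $u\ge0$, we have
\[
A\int_{\rho_a>q^A}\rho_a\le24\eta\ell+1,\qquad\text{and hence}\qquad\int\rho_a'\ge\frac12 .
\]
Apply Lemma~\ref{lem:key} with $f_a=q^{-A}\rho_a'$ and $\phi=1_{\cC_h}-\vol(\cC_h)$. This yields
\[
p:=\int_Z\rho_1(X_1)\rho_2(X_2)\,dX\ \ge\ \tfrac14\vol(\cC_h)-O\big(q^{2A-8h}\big).
\]
Here $2A=96\eta\ell+4\le h+4$, so the error term is $O(q^{-7h})$. By \eqref{eq:cusp}, for large $n$ we obtain
\[
p\gg q^{-6h}\gg n^{-\lambda}.
\]

Mutual information is the relative entropy of the joint law with respect to the product of the marginals. By Step~3 the joint law is carried by a set to which that product gives mass $1-p$. By Jensen's inequality,
\[
I(\xi_{i-\ell,j};\xi_{i,j+\ell})\ge-\log_q(1-p)\gg n^{-\lambda}.
\]
Together with \eqref{eq:chosen}, this gives $n^{1-\lambda}\ll(\log n)^2$, which is false for large $n$.
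\end{proof}

To complete the proof of Theorem~\ref{thm:dim}, choose $0<\lambda'<\lambda<1$ such that $f(n)\le n^{\lambda'}$ for infinitely many $n$. The set $\Mad(f)$ is invariant under translation by $\cZ^d$, so it suffices to consider its points in $\fm^d$. Recall that $f$ is nondecreasing and that $\fr{\,\cdot\,}\le1$. Hence each such point lies in infinitely many of the sets
\[
S_n=\{\bx\in\fm^d:\ x_2\in E_n(x_1)\}.
\]

If $E_n(x)$ is nonempty, then $\fr{Qx}\ge q^{-2n}$ for all $Q\ne0$ with $\deg Q\le n$. In that case $E_n(x')=E_n(x)$ whenever $|x'-x|<q^{-4n}$. By Proposition~\ref{prop:count}, for large $n$ the set $S_n$ is therefore covered by $q^{4dn-\eta n}$ cosets of $(t^{-4n}\fm)^d$. Each of these has diameter less than $q^{-4n}$.

The series $\sum_nq^{4dn-\eta n-4\tau n}$ converges for every $\tau>d-\eta/4$. So the Hausdorff dimension of $\Mad(f)$ is at most $d-\eta/4<d-10^{-9}$. This proves Theorem~\ref{thm:dim}, and with it Theorem~\ref{thm:main} and Corollary~\ref{cor:fractal}.\qed

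\begin{rem}\label{rem:real}
The implication (iii)$\Rightarrow$(i) is not special to $\K$. Its two ingredients, Propositions~\ref{prop:criterion} and~\ref{prop:qnd}, have real versions in \cite[\S2]{BNY} and \cite{KLW}. The converse relies on the subfields in Proposition~\ref{prop:amplify}, and we do not know whether the real set $\Mad^\lambda$ is HAW for some $\lambda$. Theorem~\ref{thm:main} shows that a proof of this could not carry over to Laurent series. We also do not know whether $\Mad^\lambda\subseteq\K^d$ can be $\alpha$-winning for some $\alpha<1/q$, because Alice can leave the subfield once she controls two consecutive digits.
\end{rem}

\end{document}
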